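\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}

\begin{document}

\title[A Short Proof of Bridy's Theorems]{A Short Proof of Bridy's Transcendence Theorems for Artin-Mazur Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bridy proved that separable power maps and separable additive polynomials of degree at least two on $\A^1(\Fbar)$ have transcendental Artin-Mazur zeta functions. We give one short proof for both families and all primes $p$. It rests on a linear dependence in a finite extension of $\Q(t)$ and on the fact that a permutation of a finite set has finite order.
\end{abstract}

\maketitle

\section{Definitions and Preliminaries}

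Let $p$ be a prime. Throughout, $f\in\Fbar[x]$ is a polynomial of degree $d\geq 2$, and $f^n$ is its $n$-th iterate, with $f^0(x)=x$. For $n\geq 1$ let $a_n$ be the number of \emph{distinct} roots of $f^n(x)-x$ in $\Fbar$, so that $a_n\leq d^n$. The zeta function of Artin and Mazur~\cite{AM} is the formal series
\begin{equation*}
\zeta_f(t)=\exp\left(\sum_{n=1}^\infty a_n\frac{t^n}{n}\right)\in\Q[[t]].
\end{equation*}
For complex polynomials the analogous series is always rational~\cite{H}. In characteristic $p$, multiple roots have a much greater effect on the count.

\medskip
\noindent\textbf{Example:} Take $p=3$ and $f(x)=x^2$. For $n=1,2,3,\dots$ the nonzero roots of $f^n(x)-x$ all have multiplicity
\begin{equation*}
1,\ 3,\ 1,\ 3,\ 1,\ 9,\ 1,\ 3,\ 1,\ 3,\ 1,\ 9,\ 1,\ 3,\ 1,\ 3,\ 1,\ 27,\ 1,\ \dots
\end{equation*}
respectively. Each initial block of this sequence reappears immediately after arbitrarily large terms. This is the feature we will exploit.
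\medskip

Bridy~\cite{B1} asked which polynomials have a rational zeta function, and answered the question for two families.

\begin{thm}[Bridy]\label{power}
If $f\in\Fbar[x^p]$, and in particular if $f(x)=x^m$ with $p\mid m$, then $\zeta_f\in\Q(t)$. If $f(x)=x^m$ with $m\geq 2$ and $p\nmid m$, then $\zeta_f$ is transcendental over $\Q(t)$.
\end{thm}

\begin{thm}[Bridy]\label{additive}
Let $f(x)=b_0x+b_1x^p+\dots+b_mx^{p^m}\in\Fbar[x]$, with $m\geq 1$ and $b_0b_m\neq 0$. Then $\zeta_f$ is transcendental over $\Q(t)$.
\end{thm}

In~\cite{B1}, Theorem~\ref{additive} is stated for $x^{p^m}+ax$ with $p$ odd and $a\in\F_{p^m}^\times$. The form above is from~\cite{B2} and costs us nothing extra.

The earlier proofs known to us first determine, for each family, how $a_n$ depends on the $p$-adic valuation of $n$. Bridy then reduces modulo an auxiliary prime and applies the theorems of Christol and Cobham on automatic sequences. Byszewski, Cornelissen and Houben~\cite{BCH1} replace automata by Mahler's method, which produces a dense set of singularities on a circle. That approach appears for related systems in~\cite{ESW,BMW,BC}, and it is the shortest earlier route we know. Natural boundaries can also be obtained from general criteria of P\'olya-Carlson type~\cite{BGNS,BHN}.

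Closest to our argument is the work of Byszewski and Cornelissen on abelian varieties~\cite[\S\S 3--4]{BC}, extended to algebraic groups in~\cite{BCH2}. They observe that an algebraic zeta function forces a recurrence with polynomial coefficients on $a_n$, and they exclude it by a version of the Hadamard quotient theorem. Gunn, Nguyen and Saunders~\cite{GNS} exclude such a recurrence for positive characteristic tori by inserting explicit values of $a_n$ at special indices.

We borrow the idea of contradicting a recurrence, but keep only the leading term of the recurrence. Then it is no longer necessary to know how $a_n$ depends on the valuation of $n$. The proof uses no lifting of exponents, automata, analytic continuation or quotient theorem, and $p=2$ is not a special case. Both families fall under the following criterion.

\begin{thm}\label{criterion}
Suppose that $e\in\Fbar$ satisfies $f(e)=e$ and $f'(e)\neq 0$. For $n\geq 1$ let $\mu_n$ be the multiplicity of $e$ as a root of $f^n(x)-x$. If
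\begin{equation}\label{hyp}
\frac{a_n}{d^n}-\frac{1}{\mu_n}\longrightarrow 0\qquad(n\to\infty),
\end{equation}
then $\zeta_f$ is transcendental over $\Q(t)$.
\end{thm}

Note that $1\leq\mu_n\leq d^n$. Section 2 checks~(\ref{hyp}) for the two families, and Section 3 proves Theorem~\ref{criterion}. Neither relies on any of the works cited.

\section{Proof of Theorems 1 and 2}

In both families the group law shows that the relevant roots share a single multiplicity. This is the familiar count of a kernel as degree divided by inseparable degree, also used in~\cite{B2,BC}.

\begin{proof}[Proof of Theorem~\ref{power}]
If $f\in\Fbar[x^p]$, then $f'=0$, so by the chain rule $f^n(x)-x$ has derivative $-1$. All its roots are therefore simple, which gives $a_n=d^n$ and $\zeta_f=1/(1-dt)$.

Now let $f(x)=x^m$ with $p\nmid m$. Take $e=1$, so that $f'(e)=m\neq 0$, and put $g(x)=f^n(x)-x=x^{m^n}-x$. The root $0$ of $g$ is simple. Any other root $y$ satisfies $g(yx)=yg(x)$, and so has the same multiplicity $\mu_n$ as the root $1$. Hence $m^n=1+(a_n-1)\mu_n$, and
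\begin{equation*}
\frac{a_n}{m^n}-\frac{1}{\mu_n}=\frac{1-1/\mu_n}{m^n}\longrightarrow 0.
\end{equation*}
Theorem~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{additive}]
Take $e=0$, so that $f'(e)=b_0\neq 0$. The polynomial $f$ is additive, hence so is $g(x)=f^n(x)-x$. Any root $y$ of $g$ satisfies $g(x+y)=g(x)$, and so has the same multiplicity $\mu_n$ as the root $0$. Hence $d^n=a_n\mu_n$, and Theorem~\ref{criterion} applies.
\end{proof}

\section{Proof of Theorem 3}

The first lemma is the classical derivation of a recurrence for the coefficients of an algebraic series (see~\cite[Theorems 1.5 and 2.1]{S}), with the lower order terms discarded. Put $u_n=a_n/d^n$, so that $0\leq u_n\leq 1$.

\begin{lem}\label{recurrence}
If $\zeta_f$ is algebraic over $\Q(t)$, then there are $r\geq 0$ and $c_0,\dots,c_r\in\Q$, with $c_0\neq 0$, such that
\begin{equation*}
c_0u_n+c_1u_{n+1}+\dots+c_ru_{n+r}\longrightarrow 0\qquad(n\to\infty).
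\end{equation*}
\end{lem}

\begin{proof}
The series $Z(t)=\zeta_f(t/d)$ is algebraic, so the field $K=\Q(t,Z)$ has finite dimension over $\Q(t)$. Differentiating the minimal equation $P(t,Z)=0$ gives $Z'=-P_t(t,Z)/P_Z(t,Z)\in K$. Thus $K$ is closed under $t\,\frac{d}{dt}$. It contains $tZ'/Z=\sum u_nt^n$, and hence all the series
\begin{equation*}
U_j=\sum_{n=1}^\infty n^ju_nt^n,\qquad j=0,1,2,\dots.
\end{equation*}
These must be linearly dependent over $\Q(t)$, say
\begin{equation*}
Q_0U_0+\dots+Q_sU_s=0,\qquad Q_j\in\Q[t],\quad Q_s\neq 0.
\end{equation*}
Write $Q_s=c_0t^r+c_1t^{r-1}+\dots+c_r$ with $c_0\neq 0$. Since $u_n$ is bounded, taking the coefficient of $t^{n+r}$ in this relation gives
\begin{equation*}
n^s(c_0u_n+c_1u_{n+1}+\dots+c_ru_{n+r})+O(n^{s-1})=0.
\end{equation*}
Now divide by $n^s$.
\end{proof}

The second lemma establishes the pattern seen in the Example.

\begin{lem}\label{return}
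Let $e$ and $\mu_n$ be as in Theorem~\ref{criterion}. Then $\mu_{k!}\to\infty$ as $k\to\infty$, and for each fixed $n\geq 1$ we have $\mu_{k!+n}=\mu_n$ for all large $k$.
\end{lem}

\begin{proof}
Replacing $f(x)$ by $f(x+e)-e$, we may assume $e=0$. Let $\F_q$ be a finite field containing the coefficients of $f$, and fix $M\geq 1$. As $f(0)=0$ and $f'(0)\neq 0$, the linear map $h\mapsto h\circ f$ on $\F_q[x]$ preserves the order of vanishing at $0$. It therefore induces an injection of the finite set $\F_q[x]/(x^M)$ into itself, that is, a permutation. For all large $k$ the $k!$-th power of this permutation is the identity. Taking $h=f^n$, we get
\begin{equation*}
f^{k!+n}(x)-x\equiv f^n(x)-x\pmod{x^M}\qquad\text{for all }n\geq 0.
\end{equation*}
For $n=0$ this says $\mu_{k!}\geq M$. For a given $n\geq 1$, the choice $M=\mu_n+1$ gives $\mu_{k!+n}=\mu_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
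Suppose that $\zeta_f$ is algebraic. By Lemma~\ref{recurrence} and~(\ref{hyp}),
\begin{equation*}
S_n:=\frac{c_0}{\mu_n}+\frac{c_1}{\mu_{n+1}}+\dots+\frac{c_r}{\mu_{n+r}}\longrightarrow 0,
\end{equation*}
where $c_0\neq 0$. For fixed $n\geq 1$, Lemma~\ref{return} gives $S_n=S_{k!+n}$ for all large $k$. Letting $k\to\infty$ shows that $S_n=0$ for every $n\geq 1$. Using Lemma~\ref{return} again, for all large $k$ we have
\begin{equation*}
0=S_{k!}=\frac{c_0}{\mu_{k!}}+\frac{c_1}{\mu_1}+\dots+\frac{c_r}{\mu_r}.
\end{equation*}
So $\mu_{k!}$ is eventually constant, which contradicts $\mu_{k!}\to\infty$.
\end{proof}

\section{Concluding Remarks}

The final argument works whenever $a_n/d^n=w_n+o(1)$, where $w_{k!+n}=w_n$ for each $n\geq 1$ and all large $k$, and $w_{k!}$ is not eventually constant. For example, the Chebyshev polynomial of degree $d$ prime to $p$ has
\begin{equation*}
w_n=\tfrac12\left(|d^n-1|_p+|d^n+1|_p\right)
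\end{equation*}
by the count in~\cite[\S 3]{B2}. Both conditions hold because $d^{k!}$ tends to $1$ in the $p$-adic metric without ever equaling $1$. This recovers another transcendence result of~\cite{B2}.

The analytic methods mentioned in Section 1 yield a natural boundary, which our argument does not. Nor does our argument settle Bridy's conjecture~\cite{B2} that $\zeta_f$ is transcendental for every separable $f$. Lemma~\ref{recurrence} gives no obstruction when $a_n/d^n$ converges, since then $u_n-u_{n+1}\to 0$. We do not know whether this happens for the test case proposed in~\cite{B1}.

\begin{question}
Let $p\geq 5$ and $f(x)=x^2+1$. Does $a_n/2^n$ converge?
\end{question}

\end{document}
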